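\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\title{Global well-posedness and decay for the 3D Zakharov-Kuznetsov-Burgers equation in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Zakharov-Kuznetsov-Burgers equation on $\R^3$, whose dissipation $-\p_x^2u$ acts in one direction only. We prove that it is globally well-posed in $H^s(\R^3)$ for every $s>-1/2$, and that norm inflation occurs for every $s<-1/2$. For $-1/2<s\le0$, every solution, however large, tends to zero in $H^s$ as $t\to\infty$. Since there is no smoothing in the transversal variables, solutions need not enter $L^2$. We control their rough part by a trilinear estimate of Loomis-Whitney type, applied on time intervals which depend on the frequency and on the dissipated energy.
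\end{abstract}

\section{Introduction}
The subject of this paper is the 3D Zakharov-Kuznetsov-Burgers (ZKB) equation
\begin{equation}\label{ZKB}
\begin{cases}
\p_tu+\p_x(\p_x^2+\Delta_y)u-\p_x^2u=\p_x(u^2),& t>0,\ (x,y)\in\R\times\R^2,\\
u(0,x,y)=u_0(x,y),
\end{cases}
\end{equation}
for real-valued $u$. It describes weakly nonlinear acoustic waves in a magnetized dusty plasma with viscosity. Our goals are to find the Sobolev threshold for (\ref{ZKB}), to construct global solutions everywhere above it, and to determine their behavior for large time.

We begin with the 1D model, the KdV-Burgers equation. Molinet and Ribaud \cite{MR} proved its global well-posedness in $H^s(\R)$ for $s>-1$. Molinet and Vento \cite{MV} added the endpoint and proved ill-posedness below it. In one dimension the solution is smooth for $t>0$, so the passage from local to global solutions only requires the decrease of the $L^2$ norm.

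We turn to the Zakharov-Kuznetsov (ZK) equation, which is (\ref{ZKB}) without $-\p_x^2u$. On $\R^2$, Kinoshita \cite{Ki} obtained local well-posedness for $s>-1/4$, and Shan, Wang and Zhang \cite{SWZ} obtained global well-posedness for $s>-1/13$. On $\R^3$ the scaling critical index is $-1/2$. After the results of Ribaud and Vento \cite{RV} and of Molinet and Pilod \cite{MP} for $s>1$, Herr and Kinoshita \cite{HK} proved local well-posedness for all $s>-1/2$, and hence global well-posedness in $L^2(\R^3)$.

Among the works on dispersive-dissipative models in several dimensions, the closest to ours is that of Hirayama \cite{Hi}. He proved that the 2D ZKB equation is locally well-posed in $H^s(\R^2)$ for $s>-1/2$, and globally well-posed in the anisotropic space $H^{s,0}(\R^2)$, whose elements are square integrable in the transversal frequency. He pointed out that his global argument does not apply to isotropic spaces, because no transversal regularity is gained. Carvajal, Esfahani and Panthee \cite{CEP} treated dissipative KdV type equations in anisotropic spaces. Fukuda and Hirayama \cite{FH} studied the large time behavior of regular integrable solutions to a generalized 2D ZKB equation. We know of no earlier global result for (\ref{ZKB}) in an isotropic Sobolev space of negative order.

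In the following statements, $W(t)$ is the linear propagator of (\ref{ZKB}). The space $X^{s,b}_T$ is given in Definition~\ref{spaces}, and $b>1/2$ is chosen in Section~\ref{sec:local}.

\begin{thm}\label{GWP}
Let $s>-\frac12$. For every $u_0\in H^s(\R^3)$, there is a unique solution $u\in C([0,\infty);H^s(\R^3))$ of (\ref{ZKB}) such that $u-W(t)u_0\in X^{s,b}_T$ for all $T>0$. The map $u_0\mapsto u$ is locally Lipschitz from $H^s(\R^3)$ to $C([0,T];H^s(\R^3))$.
\end{thm}

\begin{thm}\label{decay}
Let $-\frac12<s\le0$. The solution in Theorem~\ref{GWP} satisfies
\[
\sup_{t\ge0}\|u(t)\|_{H^s}\le C(s,\|u_0\|_{H^s}),\qquad \lim_{t\to\infty}\|u(t)\|_{H^s}=0 .
\]
Moreover, for each $t_0>0$, the difference $u(t)-W(t-t_0)u(t_0)$ is bounded in $L^2(\R^3)$ on $[t_0,\infty)$ and tends to zero in $L^2(\R^3)$.
\end{thm}

\begin{thm}\label{IP}
Let $s<-\frac12$. There are smooth solutions $u_n$ of (\ref{ZKB}) with Schwartz data and times $t_n\to0$ such that $\|u_n(0)\|_{H^s}\to0$ and $\|u_n(t_n)\|_{H^s}\to\infty$.
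\end{thm}

\begin{rem}
{\rm (i)} The threshold is therefore exactly $-1/2$. In contrast to the results of \cite{MR,Hi} in dimensions one and two, the dissipation does not extend the range of the local theory. The endpoint $s=-1/2$ is not decided here.

{\rm (ii)} The local part of Theorem~\ref{GWP} is deduced from the bilinear estimate of \cite{HK}. The main contribution of this paper is the global a priori estimate, which does not use that result.
\end{rem}

We outline the proof. After a short time the solution is smooth in $x$. As in Bourgain's method \cite{Bo}, we write $u=z+v$, where $z$ is the linear wave with frequencies above $N_0$ and $v$ has $L^2$ norm at most $A=N_0^\beta$, with $\beta<1/2$. We have to show that the flux $\iint \p_xz\,v^2$ is much smaller than $A^2$.

The energy inequality implies that $v$ behaves like a free wave on each of about $A^2$ time intervals. This alone is not enough. We show that the part of $v$ with frequency $N\ge A^2$ and $x$-frequency $M$ needs only about $M$ intervals. Bounds of this kind are similar in spirit to Dodson's long time Strichartz estimates \cite{Do}. They follow from a trilinear estimate which gains almost one derivative when $M\ll N$. The argument closes when $A^2\ll N_0$, which is precisely the subcritical condition.

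For large time we use an anisotropic scaling which preserves the $L^2$ norm. It changes (\ref{ZKB}) into
\begin{equation}\label{ZKBd}
\p_tu+\p_x(\delta\p_x^2+\Delta_y)u-\p_x^2u=\p_x(u^2),\qquad 0<\delta\le1 .
\end{equation}

\medskip\noindent{\bf Notation.}
We write $\zeta=(\xi,\eta)\in\R\times\R^2$ for the frequency, and put
\[
\omega(\zeta)=\xi(\delta\xi^2+|\eta|^2),\qquad U(t)=e^{it\omega(D)},\qquad W(t)=e^{t\p_x^2}U(t).
\]
Implicit constants never depend on $\delta$. We take $\delta=1$ whenever we deal with (\ref{ZKB}).

The letters $N,M,L$ denote numbers in $\{1,2,4,\dots\}$. Let $S_1=[0,1]$ and $S_N=(N/2,N]$ for $N\ge2$. The operators $P_N$, $R_M$, $Q_L$ are the sharp Fourier projections onto $|\zeta|\in S_N$, $|\xi|\in S_M$, $|\tau-\omega(\zeta)|\in S_L$. We put $u_{N,M}=P_NR_Mu$, and say that $u$ has \emph{type} $(N,M)$ if $u=u_{N,M}$. Only $M\le N$ occurs. Finally, $\|f\|_{H^{k,s}}=\|\lr{\xi}^k\lr{\zeta}^s\widehat f\|_{L^2}$.

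Section 2 contains the function spaces and the linear estimates, and Section 3 the trilinear estimate. Theorems~\ref{GWP} and \ref{decay} are proved in Section 4, and Theorem~\ref{IP} in Section 5.

\section{Function space and linear estimate}
The local theory uses Fourier restriction norms. The global theory uses the $2$-variation norm (see \cite{HHK}), which is better suited to subdivisions of time.

\begin{defn}\label{spaces}
{\rm (i)} The norm of $X^{s,b}$ is $\|\lr{\zeta}^s\lr{\tau-\omega(\zeta)}^b\widetilde u\|_{L^2}$, where $\widetilde u$ is the space-time Fourier transform. The space of restrictions to $[0,T]$ is $X^{s,b}_T$.

{\rm (ii)} For a compact interval $I\subset[0,1]$, we put
\[
\|u\|_I=\sup_{t\in I}\|u(t)\|_{L^2}+\sup\Big(\sum_k\|U(-t_{k+1})u(t_{k+1})-U(-t_k)u(t_k)\|_{L^2}^2\Big)^{\frac12},
\]
where the second supremum is over finite increasing sequences in $I$.

{\rm (iii)} An \emph{atom} is a function $w=\sum_k\one_{[t_k,t_{k+1})}U(t)\phi_k$ with $\sum_k\|\phi_k\|_{L^2}^2\le1$. We put
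\[
\|F\|_{I;N,M}^*=\sup\Big\{\Big|\int_I\!\int Fw\Big|\ :\ w\text{ is an atom of type }(N,M)\Big\}.
\]
\end{defn}

Every atom satisfies $\|w\|_I\lesssim1$.

\begin{prop}\label{lin}
{\rm (i)} If $I$ is the union of consecutive intervals $I_j$, then $\|u\|_I^2\lesssim\sum_j\|u\|_{I_j}^2$.

{\rm (ii)} We have $\|Q_L(\one_Iu)\|_{L^2}\lesssim L^{-1/2}\|u\|_I$.

{\rm (iii)} If $u(t)=W(t-t_0)f+\int_{t_0}^tW(t-t')F(t')dt'$ on $I=[t_0,t_1]$, then
\[
\|u_{N,M}\|_I\lesssim\|f_{N,M}\|_{L^2}+\|F\|^*_{I;N,M}.
\]
\end{prop}
\begin{proof}
(i) Each $I_j$ contains an end of at most two increments which do not lie in a single subinterval. These increments are bounded by the supremum norms.

(ii) For $L=1$ we use $|I|\le1$. Otherwise let $g=\one_IU(-t)u$. Writing $\int_\R=\int_0^h\sum_k$, we get $\|g(\cdot+h)-g\|_{L^2}^2\lesssim h\|u\|_I^2$. Now take $h=1/L$ and use Plancherel's theorem.

(iii) Let $G(t)=U(-t_0)f_{N,M}+\int_{t_0}^tU(-t')F_{N,M}dt'$. By duality, $\|U(t)G\|_I$ has the required bound. An integration by parts gives
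\[
U(-t)u_{N,M}(t)=G(t)+\int_0^{t-t_0}\p_x^2e^{h\p_x^2}G(t-h)\,dh .
\]
We conclude by Minkowski's inequality, since $\int_0^1\sup_{|\xi|\in S_M}\xi^2e^{-h\xi^2}dh\lesssim1$.
\end{proof}

\begin{prop}\label{stri}
If $w$ is an atom and $u$ is any function, both of type $(N,M)$, then
\begin{equation}\label{S1}
\|w\|_{L^2(I;L^\infty)}\lesssim\log(2N),\qquad \|u\|_{L^4(I\times\R^3)}\lesssim\log(2N)\|u\|_I .
\end{equation}
On any time interval $[t_0,t_1]$, we have
\begin{align}
\Big\|W(t-t_0)f+\int_{t_0}^tW(t-t')F\,dt'\Big\|_{L^4_{txy}}&\lesssim\|f\|_{L^2}+\|F\|_{L^{4/3}_{txy}},\label{S2}\\
\Big\|\int_{t_0}^tW(t-t')\p_xg\,dt'\Big\|_{L^\infty_tL^2_{xy}}&\le\|g\|_{L^2_{txy}}.\label{S3}
\end{align}
\end{prop}
\begin{proof}
For fixed $\xi$, $U(t)$ is a unimodular multiple of the 2D Schr\"odinger group at time $-t\xi$. So the kernel of $U(t)$, smoothly truncated to $|\xi|,|\eta|\lesssim N$, is bounded by $C\int_{|\xi|\lesssim N}\min(N^2,|t\xi|^{-1})d\xi$. The integral of this over $|t|\le1$ is $O(\log^2(2N))$. The $TT^*$ argument gives the first bound in (\ref{S1}) for free waves, and square summation gives it for atoms.

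For fixed $\xi$, the 2D Strichartz estimates $L^2_y\to L^4_{ty}$ and $L^{4/3}_{ty}\to L^4_{ty}$ hold with constants $C|\xi|^{-1/4}$ and $C|\xi|^{-1/2}$. The damping factor, which is at most one, does not affect their proof. Minkowski's inequality and the embeddings $\dot H^{1/4}_x\subset L^4_x$, $L^{4/3}_x\subset\dot H^{-1/4}_x$ give (\ref{S2}).

In the same way $\|U(t)f\|_{L^4}\lesssim\|f\|_{L^2}$. The transference principle, Bernstein's inequality and Proposition~\ref{lin}(ii) then give
\[
\|Q_L(\one_Iu)\|_{L^4}\lesssim\min(1,N^{3/4}L^{-1/4})\|u\|_I .
\]
Summing over $L$ proves the second bound in (\ref{S1}). Finally, (\ref{S3}) follows from $\int_0^\infty\xi^2e^{-2t\xi^2}dt\le1/2$ and the Cauchy-Schwarz inequality.
\end{proof}

\section{Trilinear estimate}
This section is devoted to the following estimate.

\begin{prop}\label{tri}
There is an absolute constant $c_0>0$ with the following property. Let $\e>0$, let $u_j$ have type $(N_j,M_j)$ for $j=1,2,3$, and put $N=\max N_j$, $M=\max M_j$.

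{\rm (i)} If $M\le c_0N$, then
\[
\Big|\int_I\!\int u_1u_2\,\p_xu_3\Big|\lesssim M_3M^{-\frac12}N^{-1+\e}\|u_1\|_I\|u_2\|_I\|u_3\|_I .
\]

{\rm (ii)} If $M_2\ge2$, then
\[
\Big|\int_I\!\int u_1u_2u_3\Big|\lesssim (M_1/M_2)^{\frac12}N^{\e}\|u_1\|_I\|u_2\|_{L^2(I\times\R^3)}\|u_3\|_I .
\]
\end{prop}

We start from a nonlinear Loomis-Whitney inequality. Such inequalities go back to \cite{BCW,BHT}, and global or weighted versions can be found in \cite{KS,Du}. Their use for the ZK equation, including the freezing of one frequency variable in 3D, is due to \cite{Ki,HK}. For polynomial phases there is a short direct proof.

\begin{lemm}\label{LW}
Let $\phi_1,\phi_2,\phi_3$ be real polynomials on $\R^2$ of degree at most three. For $p_1+p_2+p_3=0$, put
\[
\Phi=\sum_j\phi_j(p_j),\quad a=\nabla\phi_1(p_1)-\nabla\phi_3(p_3),\quad b=\nabla\phi_1(p_1)-\nabla\phi_2(p_2).
\]
Then, for nonnegative functions and with an absolute constant,
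\[
\int|a\wedge b|^{\frac12}g_1(p_1)g_2(p_2)h(\Phi,p_3)\,dp_1dp_2\lesssim\|g_1\|_{L^2}\|g_2\|_{L^2}\|h\|_{L^1(\R;L^2(\R^2))}.
\]
\end{lemm}
\begin{proof}
By linearity and density we may assume $h(\lambda,p)=\varrho(\lambda)g_3(p)$ with $\|\varrho\|_{L^1}=1$. After the Cauchy-Schwarz inequality in $p_1$, we need to bound
\[
\int|(a\wedge b)(a'\wedge b')|^{\frac12}g_2g_3g_2'g_3'\,d\nu,\qquad d\nu=\varrho(\Phi)\varrho(\Phi')\,dp_1dp_2dp_2',
\]
by $C\|g_2\|_{L^2}^2\|g_3\|_{L^2}^2$. Here a prime means evaluation at a second triple $(p_1,p_2',p_3')$ with the same $p_1$. Because of the identity
\[
(a\wedge b)(a'\wedge b')=(a\wedge a')(b\wedge b')-(a\wedge b')(b\wedge a'),
\]
the square of this integral is bounded by a constant times
\[
\int|a\wedge a'|g_2^2g_2'^2d\nu\int|b\wedge b'|g_3^2g_3'^2d\nu+\int|a\wedge b'|g_2^2g_3'^2d\nu\int|b\wedge a'|g_3^2g_2'^2d\nu .
\]
In each of the four integrals, fix the arguments of the two functions and integrate in $p_1$. The weight is then exactly the absolute value of the Jacobian of $p_1\mapsto(\Phi,\Phi')$. By B\'ezout's theorem, a point has at most nine nondegenerate preimages under this map. By the area formula the $p_1$ integral is at most $9$, and the lemma follows.
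\end{proof}

Now let $f_j\ge0$ be supported in $|\tau-\omega(\zeta)|\le L_j$. For a function $q$ of $(\zeta_1,\zeta_2,\zeta_3)$, we put
\[
J(q)=\int_{\sum\tau_j=0,\ \sum\zeta_j=0}q\prod_jf_j(\tau_j,\zeta_j),\qquad \Pi=\prod_j\|f_j\|_{L^2},\qquad \Omega=\sum_j\omega(\zeta_j).
\]
We will use four facts.
\begin{itemize}
\item[(a)] If $\zeta_j$ is confined to a set of measure $V$, then Young's inequality gives $J(1)\lesssim(L_jV)^{1/2}\Pi$.
\item[(b)] Let $\{i,j,k\}=\{1,2,3\}$ and let $G$ be a set of triples. Suppose that, for all fixed $\zeta_k$, $\lambda$ and $L$, the set of $\zeta_i$ in $G$ with $|\Omega-\lambda|\le L$ has measure at most $BL$. Then the Cauchy-Schwarz inequality gives $J(\one_G)\lesssim(BL_iL_j)^{1/2}\Pi$. No restriction on the support of $f_k$ is needed.
\item[(c)] For fixed $\zeta_k$ and $\xi_i$ with $i\ne k$, the function $\Omega+\xi_k|\eta_i|^2$ is affine in $\eta_i$. Hence $\{\eta_i:|\Omega-\lambda|\le L\}$ has area at most $2\pi L/|\xi_k|$.
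\item[(d)] Consider the $3\times2$ matrix with columns $\nabla\omega(\zeta_2)-\nabla\omega(\zeta_3)$ and $\nabla\omega(\zeta_2)-\nabla\omega(\zeta_1)$. Let $D_*$ be the minor obtained by deleting one coordinate. If this coordinate of $\zeta_3$ is confined to a set of length $\ell$, then
\[
J(|D_*|^{\frac12})\lesssim(\ell L_1L_2L_3)^{\frac12}\Pi .
\]
\end{itemize}
To see (d), freeze the deleted coordinate of all three frequencies, as well as $\tau_j-\omega(\zeta_j)$ for $j=1,2$, and apply Lemma~\ref{LW}. The integration in the modulations gives $(L_1L_2L_3)^{1/2}$. Young's inequality in the frozen coordinate gives $\ell^{1/2}$.

\begin{lemm}\label{key}
Let $\mu=\max_j|\xi_j|$, and let $G$ be the set where $N/4\le\max_j|\eta_j|\le N$ and $\mu\le c_0N$. If $c_0$ is small enough, then
\[
J(\mu^{\frac12}\one_G)\lesssim N^{-1}\log^2(2N)\,(L_1L_2L_3)^{\frac12}\Pi .
\]
\end{lemm}
\begin{proof}
By symmetry we restrict to $|\eta_3|\le|\eta_1|,|\eta_2|$. Then
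\[
|\eta_1|\sim|\eta_2|\sim|\eta_1-\eta_2|\sim N,\qquad -\eta_1\cdot\eta_2\sim N^2 .
\]
The region where $\min(|\xi_3|,|\eta_3|)\le N^{-10}$ is acceptable by (a). We split the rest into $O(\log^2(2N))$ dyadic regions $|\xi_3|\sim\alpha$, $|\eta_3|\sim\kappa$, and prove the bound without the logarithm on each of them.

Put $S=\frac12\sum|\eta_j|^2$, $\Sigma=\frac12\sum\xi_j^2$, $n=\sum\xi_j\eta_j$ and
\[
m=\xi_3\eta_1-\xi_1\eta_3=\xi_2\eta_3-\xi_3\eta_2 .
\]
Let $D_0$ be the minor in (d) formed from the two $\eta$ rows. Let $D\in\R^2$ consist of the two minors containing the $\xi$ row. Since $\nabla\omega=(3\delta\xi^2+|\eta|^2,2\xi\eta)$, expansion gives
\begin{align}
D_0&=4\Sigma\,\eta_1\wedge\eta_3,\label{D0}\\
D&=2(S-3\delta\Sigma)m+2(\eta_1\wedge\eta_3)n^\perp,\label{D1}\\
\Omega&=3\xi_3(\delta\xi_1\xi_2+\eta_1\cdot\eta_2)+(\eta_1-\eta_2)\cdot m,\label{Om}
\end{align}
where $(n_1,n_2)^\perp=(-n_2,n_1)$. We have $\Sigma\sim\mu^2$, $|n|\lesssim\mu N$, and $S-3\delta\Sigma\sim N^2$ for small $c_0$. Let $\Theta=\mu\kappa+N\alpha$, and fix constants $0<c_2\ll c_1\ll1$.

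\medskip\noindent\underline{Case 1: $\mu|\eta_1\wedge\eta_3|\ge c_2N\Theta$.}

By (\ref{D0}), $|D_0|\gtrsim\mu N^2\alpha$. Thus $\mu^{1/2}\lesssim N^{-1}\alpha^{-1/2}|D_0|^{1/2}$, and we apply (d) with $\ell\sim\alpha$.

\medskip\noindent\underline{Case 2: $\mu|\eta_1\wedge\eta_3|<c_2N\Theta$ and $|m|\ge c_1\Theta$.}

The first term of (\ref{D1}) dominates, so $|D|\gtrsim N^2\mu\kappa$. We apply (d) to each of the two components of $D$, with $\ell\sim\kappa$.

\medskip\noindent\underline{Case 3: $|m|<c_1\Theta$.}

The first formula for $m$ gives $|\xi_1|\kappa\lesssim N\alpha+|m|$. As $\mu\le|\xi_1|+|\xi_3|$, we obtain $\Theta\sim N\alpha$ and $|m|\lesssim c_1N\alpha$. The two formulas for $m$ and (\ref{Om}) now show that
\[
|\xi_1|\sim|\xi_2|\sim\mu\sim N\alpha/\kappa,\qquad \max_jL_j\gtrsim|\Omega|\gtrsim N^2\alpha .
\]
By almost orthogonality we may confine $\zeta_1$ and $\zeta_2$ to boxes of size $\alpha\times\kappa\times\kappa$.

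We claim that (b) holds with $B\lesssim\kappa/N$ for every $k$. For $k=1,2$ we take $i=3$, and (c) gives $B\lesssim\alpha/\mu\sim\kappa/N$. For $k=3$ we take $i=1$ and note that
\[
|\nabla_{\eta_1}\Omega|=2|m-\xi_3(\eta_1-\eta_2)|\gtrsim N\alpha .
\]
Since $\Omega$ is quadratic in $\eta_1$, the relevant set has area $O(\kappa L/(N\alpha))$ for each $\xi_1$. Integration in $\xi_1$ proves the claim.

We choose $k$ so that $L_k$ is maximal. The contribution of this case is then at most
\[
C(\mu\kappa/N)^{\frac12}(L_iL_j)^{\frac12}\Pi\lesssim(\alpha L_iL_j)^{\frac12}\Pi\lesssim N^{-1}(L_1L_2L_3)^{\frac12}\Pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tri}]
(i) Let $f_j$ be the modulus of the space-time Fourier transform of $Q_{L_j}(\one_Iu_j)$. Then $L_j^{1/2}\|f_j\|_{L^2}\lesssim\|u_j\|_I$ by Proposition~\ref{lin}(ii). All interacting frequencies lie in the set $G$ of Lemma~\ref{key}, and they satisfy $|\xi_3|\lesssim M_3M^{-1/2}\mu^{1/2}$. This is also true for $M=1$.

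We apply Lemma~\ref{key} to the $O(\log^3(2N))$ terms with $\max L_j\le N^{10}$. For the other terms we use (a) with the smallest $L_j$ and $V\sim N^3$. Their sum is $O(M_3N^{-3})\prod\|u_j\|_I$.

(ii) We decompose only $u_1$ and $u_3$. By (c), fact (b) holds with $k=2$, $i=1$ and $B\lesssim M_1/M_2$. The summation over $L_1,L_3$ is the same as above.
\end{proof}

\section{Proof of the well-posedness}
\subsection{Local theory}\label{sec:local}
Here $\delta=1$. We use the bilinear estimate of Herr and Kinoshita \cite{HK}: for each $\sigma>-1/2$, there are $b\in(1/2,1)$ and $b'\in(b-1,0)$ such that
\begin{equation}\label{HKest}
\|\p_x(u_1u_2)\|_{X^{\sigma,b'}}\lesssim\|u_1\|_{X^{\sigma,b}}\|u_2\|_{X^{\sigma,b}} .
\end{equation}
For given $s\ge s_0>-1/2$, we fix $\sigma\in(-1/2,\min(s_0,0))$ and the corresponding $b,b'$. As usual, the nonlinearity is defined by continuous extension from smooth functions.

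\begin{prop}\label{LWP}
For $u_0\in H^s$, there are $T=T(\|u_0\|_{H^{s_0}})>0$ and a unique solution $u\in C([0,T];H^s)$ of (\ref{ZKB}) with $u-W(t)u_0\in X^{s,b}_T$. It depends on $u_0$ in a locally Lipschitz way. For all $k\ge0$ and $0<t\le T$, we have $\|u(t)\|_{H^{k,s}}\le C(k,t,\|u_0\|_{H^s})$.
\end{prop}
\begin{proof}
Let $T\le1$, and let $\psi\in C_0^\infty(\R)$ equal one on $[0,1]$. For $F$ supported in $[0,T]$, put $\mathcal LF=\int_{-\infty}^tW(t-t')F\,dt'$. The space-time Fourier transform of $e^{-t}\mathcal LF$ is that of $e^{-t}F$ divided by $i(\tau-\omega)+1+\xi^2$. Standard properties of $X^{s,b}$ (\cite[Section 2.6]{Tao}) therefore give
\begin{equation}\label{Duh}
\|\psi\mathcal LF\|_{X^{s,b}}+\|\p_x\mathcal LF\|_{L^2([0,1];H^s)}\lesssim\|F\|_{X^{s,b-1}}\lesssim T^\theta\|F\|_{X^{s,b'}}
\end{equation}
for some $\theta>0$.

The wave $W(t)f$ need not belong to $X^{s,b}_T$. We therefore consider $u_j=W(t)f_j+v_j$ with the norm $\|u_j\|_s=\|f_j\|_{H^s}+\|v_j\|_{X^{s,b}}$, and claim that
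\begin{equation}\label{bil}
\|\one_{[0,T]}\p_x(u_1u_2)\|_{X^{s,b'}}\lesssim\|u_1\|_s\|u_2\|_{s_0}+\|u_1\|_{s_0}\|u_2\|_s .
\end{equation}
For $0\le t\le1$, we have
\[
e^{-t\xi^2}=e^{-\xi^2}+\int_0^1\one_{\{t\le r\}}\xi^2e^{-r\xi^2}dr .
\]
Hence $R_Mu_j$ is a superposition of functions $\one_{[0,r]}u^r$, whose $X^{s,b}$ norms $\|u^r\|_{X^{s,b}}$ have integral $O(\|R_Mu_j\|_s)$. The same holds with $s_0$ in place of $s$. Multiplication by the indicator of a time interval is uniformly bounded on $X^{s,b'}$, because $|b'|<1/2$. If $|\zeta_1|\ge|\zeta_2|$, then
\[
\lr{\zeta_1+\zeta_2}^{s-\sigma}\lesssim\lr{\zeta_1}^{s-\sigma}\lr{\zeta_2}^{s_0-\sigma}\min(\lr{\xi_1},\lr{\xi_2})^{\sigma-s_0},
\]
and there is a symmetric bound if $|\zeta_2|\ge|\zeta_1|$. So (\ref{HKest}) gives (\ref{bil}) for $R_{M_1}u_1$ and $R_{M_2}u_2$, with the extra factor $\min(M_1,M_2)^{\sigma-s_0}$. The terms with $M_1\sim M_2$ are absolutely summable. The other terms are absolutely summable in the smaller index and almost orthogonal in the larger one. This proves (\ref{bil}).

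By (\ref{Duh}) and (\ref{bil}), the map $v\mapsto\psi\mathcal L\big(\one_{[0,T]}\p_x(W(t)u_0+v)^2\big)$ is a contraction on a ball of $X^{s_0,b}$ for $T=T(\|u_0\|_{H^{s_0}})$, and its iterates converge in $X^{s,b}$. The same estimates give uniqueness and Lipschitz dependence. The solution class is stable under restarting and concatenation, since both operations only cut $\p_x(u^2)\in X^{s,b'}$ by indicators of time intervals.

Inserting the factor $\max(M_1,M_2)^k$ in the proof of (\ref{bil}) shows that $H^{k,s}$ regularity persists as long as the $H^s$ norm stays bounded. By (\ref{Duh}) and the corresponding bound for $W(t)u_0$, data in $H^{k,s}$ give $u\in L^2([0,T];H^{k+1,s})$. As in \cite{MR,Hi}, we restart at a time chosen by Chebyshev's inequality and iterate. This proves the last assertion.
\end{proof}

For smooth solutions, $\frac{d}{dt}\|u\|_{L^2}^2=-2\|\p_xu\|_{L^2}^2$. Taking $s_0=0$, we see that data in $H^\infty$ give global solutions in $C([0,\infty);H^\infty)$.

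\subsection{A priori estimate}
Fix $0<\beta<1/2$, and put $\gamma=\frac12-\beta$ and $\e=\gamma/100$.

\begin{prop}\label{apriori}
There is $A_*=A_*(\beta)$ such that the following holds for $0<\delta\le1$, $A\ge A_*$ and $N_0\ge A^{1/\beta}$. Let $u\in C([0,1];H^\infty)$ solve (\ref{ZKBd}) with $u(0)=z_0+v_0$, where $z_0,v_0\in H^\infty$ are real. Assume that $\widehat{z_0}$ is supported in $|\zeta|\ge N_0$, and that
\begin{equation}\label{hyp}
\|(z_0)_{N,M}\|_{L^2}\le N^\beta M^{-10/\e}\ \text{ for all }N,M,\qquad\|v_0\|_{L^2}\le A/2 .
\end{equation}
Put $z=W(t)z_0$, $v=u-z$ and $F=\p_x(2zv+z^2)$. Then
\begin{equation}\label{en}
\|v(t)\|_{L^2}^2+2\int_0^t\|\p_xv\|_{L^2}^2dt'\le\|v_0\|_{L^2}^2+CN_0^{-\gamma}A^2\qquad(0\le t\le1).
\end{equation}
Furthermore, $d(t)=\int_0^tW(t-t')F(t')dt'$ satisfies
\begin{equation}\label{dest}
\|d\|_{L^\infty([0,1];L^2)}+\|d\|_{L^4([0,1]\times\R^3)}\lesssim N_0^{-\gamma/4}A^2 .
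\end{equation}
\end{prop}
\begin{proof}
Put $E(I)=\int_I\|\p_xv\|_{L^2}^2dt$. By a continuity argument, we may work on an interval $[0,t_*]$ on which
\[
\|v(t)\|_{L^2}\le A,\qquad E([0,t_*])\le A^2 .
\]
Indeed, (\ref{en}) improves these bounds when $A_*$ is large. All intervals $I$ below lie in $[0,t_*]$. The equation for $v$ is (\ref{ZKBd}) with the additional term $F$ on the right-hand side.

We write $z_j=z_{N_j,M_j}$ and $v_j=v_{N_j,M_j}$. In a trilinear integral, $N$ and $M$ denote $\max N_j$ and $\max M_j$. For given $N$, there are $O(N^\e)$ choices of the three types. If $z$ occurs, then $N\ge N_0\ge A^2$.

\medskip\noindent\underline{Step 1: interactions with $z$.}

For any $u_3$ of type $(N_3,M_3)$, we claim that
\begin{align}
\Big|\int_I\!\int z_1v_2\,\p_xu_3\Big|&\lesssim M_3^{\frac12}N^{-1+\beta+2\e}(\|v_2\|_I+A)\|u_3\|_I,\label{Z1}\\
\Big|\int_I\!\int\p_xz_1\,v_2v_3\Big|&\lesssim M^{-\frac12}N^{-1+\beta+3\e}(\|v_2\|_I+A)\|v_3\|_I,\label{Z2}\\
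\Big|\int_I\!\int z_1z_2\,\p_xu_3\Big|&\lesssim N^{-2\gamma+2\e}\|u_3\|_I.\label{Z3}
\end{align}
Proposition~\ref{lin}(iii) gives $\|z_j\|_I\lesssim N^\beta M_j^{-10/\e}$. If a factor $z_j$ has $M_j>N^\e$, it gains $N^{-10}$, and Bernstein's inequality suffices. So assume $M_j\le N^\e$ for all such factors.

If $M\le c_0N$, the three estimates follow from Proposition~\ref{tri}(i). This always covers (\ref{Z3}), where $M_3\lesssim N^\e$. If $M>c_0N$, then $M_2\sim M_3\sim N$, and so $\|v_2\|_{L^2(I\times\R^3)}\lesssim A/N$. Now (\ref{Z1}) and (\ref{Z2}) follow from Proposition~\ref{tri}(ii).

\medskip\noindent\underline{Step 2: a first bound for $v$.}

Define
\[
Y_1=\sup_{I,N,M}\frac{\|v_{N,M}\|_I}{N^\e A(1+E(I))^{1/2}},
\]
which is finite because $v$ is smooth. We sum (\ref{Z1}) and (\ref{Z3}) over $N\ge\max(N_0,N_3)$, with an atom in place of $u_3$. Since $M_3(1+E(I))/N\le1+M_3E(I)/N_3$ and $\gamma-4\e>\gamma/2$, we obtain
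\begin{equation}\label{Fest}
\|F\|^*_{I;N_3,M_3}\lesssim\max(N_0,N_3)^{-\frac\gamma2}(1+Y_1)A\Big(1+\frac{M_3}{N_3}E(I)\Big)^{\frac12}.
\end{equation}
By (\ref{S1}),
\[
\|\p_x(v^2)\|^*_{I;N_3,M_3}\lesssim N_3^\e\|v\p_xv\|_{L^2(I;L^1)}\le N_3^\e AE(I)^{\frac12}.
\]
Proposition~\ref{lin}(iii) yields $Y_1\lesssim1+N_0^{-\gamma/2}Y_1$. Thus, for large $A_*$,
\begin{equation}\label{crude}
\|v_{N,M}\|_I\lesssim N^\e A(1+E(I))^{\frac12}.
\end{equation}

\medskip\noindent\underline{Step 3: an improved bound for $v$.}

Define
\[
\rho_{N,M}=MN^{-1+10\e}\Big(1+\frac{A^2}{N}\Big),\qquad Y_2=\sup_{I,N,M}\frac{\|v_{N,M}\|_I}{N^\e A(1+\rho_{N,M}E(I))^{1/2}}<\infty .
\]
We show that $Y_2\lesssim1$. Write $\rho_j=\rho_{N_j,M_j}$ and fix $(N_3,M_3)$. If $\rho_3\ge1$, then (\ref{crude}) is sufficient. So let $\rho_3<1$. This implies $N_3\ge A$ and $M_3\le N_3^{1-10\e}$.

Suppose first that $\rho_3E(I)\le1$. Then (\ref{Fest}) gives $\|F\|^*_{I;N_3,M_3}\lesssim A$, because $M_3/N_3\le\rho_3$. It remains to estimate $\int_I\int v_1v_2\,\p_xw$ for an atom $w$ of type $(N_3,M_3)$. We may assume $N_1\ge N_2$, so that $N_1\sim N\ge N_3$.

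Let $M\le c_0N$. We have $\rho_1\lesssim(M/M_3)\rho_3$. The definition of $Y_2$ and (\ref{crude}) therefore give
\[
\|v_1\|_I\lesssim Y_2N^\e A(M/M_3)^{\frac12},\qquad\|v_2\|_I\lesssim N^\e A\rho_3^{-\frac12}.
\]
By Proposition~\ref{tri}(i) and $\rho_3\ge M_3A^2N_3^{-2+10\e}$, the integral is at most
\[
CN^{-1+3\e}(M_3/\rho_3)^{\frac12}A^2Y_2\le CN^{-1+3\e}N_3^{1-5\e}AY_2 .
\]
The sum of these terms is $O(N_3^{-\e}AY_2)$.

Let $M>c_0N$. Since $M_3\ll N_3$, all of $N_1,N_2,M_1,M_2$ are comparable to $N$. There are $O(1)$ such terms for each $N$. By (\ref{S1}), each is at most
\[
\|\p_xw\|_{L^2(I;L^\infty)}\|v_1\|_{L^\infty(I;L^2)}\|v_2\|_{L^2(I\times\R^3)}\lesssim N_3^\e A\,\frac{M_3}{N}\rho_3^{-\frac12}.
\]
Their sum is $O(N_3^\e A)$, because $M_3/N_3\le\rho_3<1$.

Proposition~\ref{lin}(iii) now gives
\[
\|v_{N_3,M_3}\|_I\lesssim N_3^\e A(1+A^{-\e}Y_2)\qquad\text{if }\rho_3E(I)\le1 .
\]
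An arbitrary $I$ is the union of at most $1+\rho_3E(I)$ consecutive intervals with this property. By Proposition~\ref{lin}(i), we conclude that $Y_2\lesssim1+A^{-\e}Y_2$. Hence $Y_2\lesssim1$ for large $A_*$.

\medskip\noindent\underline{Step 4: the energy estimate.}

Integration by parts gives
\[
\frac12\frac{d}{dt}\|v\|_{L^2}^2+\|\p_xv\|_{L^2}^2=\int\p_xz\,v^2-\int z^2\p_xv .
\]
Let $I=[0,t]$. In the first term we decompose and assume $N_2\ge N_3$, so that $N_2\sim N\ge A^2$. Then $\rho_2E(I)\lesssim MN^{10\e}$. Step 3, (\ref{crude}) and $A\le N^\beta$ give
\[
\|v_2\|_I+A\lesssim N^{6\e}M^{\frac12}A,\qquad\|v_3\|_I\lesssim N^\e A^2\le N^{\beta+\e}A .
\]
By (\ref{Z2}), each term is $O(N^{-2\gamma+10\e}A^2)$. By (\ref{Z3}) and (\ref{crude}), each term coming from $\int_I\int z^2\p_xv$ is $O(N^{-2\gamma+3\e}A^2)$. Summation over $N\ge N_0$ proves (\ref{en}), and so $t_*=1$.

Finally, (\ref{Fest}) and Proposition~\ref{lin}(iii) give
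\[
\|d_{N,M}\|_{[0,1]}\lesssim\max(N_0,N)^{-\gamma/2}A^2 .
\]
We sum over $N,M$ and use (\ref{S1}) to obtain (\ref{dest}).
\end{proof}

\subsection{Global existence and decay}
\begin{proof}[Proof of Theorems~\ref{GWP} and \ref{decay}]
It suffices to treat $-1/2<s\le0$, because for $s>0$ the lifespan in Proposition~\ref{LWP} depends only on the $L^2$ norm. Choose $\beta\in(-s,1/2)$ and put $k=10/\e$. Let $t_0>0$ be a time at which the solution exists. Then $\phi=u(t_0)\in H^{k,s}$ by Proposition~\ref{LWP}. We move $t_0$ to $0$ and put $R=\|\phi\|_{H^{k,s}}$.

\medskip\noindent\underline{Uniform bounds for smooth solutions.}

Assume first that $\phi\in H^\infty$. Take a large dyadic number $N_0=N_0(R)$, and put
\[
A=N_0^\beta,\qquad z=W(t)P_{>N_0}\phi,\qquad v=u-z .
\]
Then $\|v(0)\|_{L^2}\le CRN_0^{-s}\le A/4$. For $j\ge0$, let $T_j=2^j$ and $I_j=[T_j-1,2T_j-1]$. The function
\[
T_j^{\frac12}u\big(T_j-1+T_jt,\,T_j^{\frac12}x,\,T_j^{\frac14}y\big),\qquad0\le t\le1,
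\]
solves (\ref{ZKBd}) with $\delta=T_j^{-1/2}$. This scaling preserves the norms $\|v(t)\|_{L^2}$, $\|\p_xv\|_{L^2_{txy}}$ and $\|v\|_{L^4_{txy}}$. It sends the frequency $\zeta$ to $(T_j^{1/2}\xi,T_j^{1/4}\eta)$. So the rescaled $z$ has frequencies at least $T_j^{1/4}N_0$. We also have
\[
e^{-(T_j-1)\xi^2}\lr{\xi}^{-k}\lesssim\lr{T_j^{1/2}\xi}^{-k}
\]
uniformly in $j$. Hence the part of type $(N,M)$ of the rescaled $z$ has initial $L^2$ norm at most $CRN^{-s}M^{-k}$. This is at most $N^\beta M^{-k}$ for $N\ge N_0$, as required in (\ref{hyp}).

We apply Proposition~\ref{apriori} on $I_0,I_1,\dots$ in turn, with the same $A$ and with $T_j^{1/4}N_0$ in place of $N_0$. For large $N_0$, the errors in (\ref{en}) add up to
\[
C\sum_j(T_j^{1/4}N_0)^{-\gamma}A^2\le A^2/8 .
\]
So the condition $\|v\|_{L^2}\le A/2$ holds at the start of every step, and
\begin{equation}\label{unif}
\sup_{t\ge0}\|v(t)\|_{L^2}\le A/2,\qquad\int_0^\infty\|\p_xv\|_{L^2}^2dt\le A^2 .
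\end{equation}
In particular, $\|u(t)\|_{H^s}\le R+A$ for all $t\ge0$.

Let $d_j(t)=\int_0^tW(t-t')\one_{I_j}(t')F(t')dt'$ for $t\ge0$, where $F=\p_x(2zv+z^2)$. We use (\ref{dest}) on $I_j$, and (\ref{S2}) after $I_j$, where $d_j$ is a linear wave. This gives
\[
\|d_j\|_{L^\infty_tL^2_{xy}}+\|d_j\|_{L^4_{txy}}\lesssim A^2T_j^{-\gamma/16}.
\]
The function $v-\sum_jd_j$ solves the linear equation with the forcing term $2v\p_xv$, and its $L^2$ norm is at most $C(R)$. By (\ref{S2}), on any bounded time interval $I$,
\[
\|v\|_{L^4(I\times\R^3)}\le C(R)+C\|v\|_{L^4(I\times\R^3)}\|\p_xv\|_{L^2(I\times\R^3)} .
\]
By (\ref{unif}), we can split $[0,\infty)$ into $O(A^2)$ intervals on which the last factor is small. Therefore
\begin{equation}\label{L4}
\|v\|_{L^4([0,\infty)\times\R^3)}\le C(R).
\end{equation}
Moreover, for $t\ge t_j:=T_j-1$, Duhamel's formula gives
\begin{equation}\label{tail}
\Big\|v(t)-W(t-t_j)v(t_j)-\int_{t_j}^tW(t-t')\p_x(v^2)dt'\Big\|_{L^2}\le C(R)T_j^{-\gamma/16}.
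\end{equation}

\medskip\noindent\underline{Passage to rough data.}

For general $\phi$, let $u^n=z^n+v^n$ be the smooth solution with data $P_{\le2^n}\phi$. The bounds above hold uniformly in $n$, with the same $R$ and $N_0$. In particular, $u^n$ is bounded in $L^\infty([0,\infty);H^s)$. We can thus iterate Proposition~\ref{LWP} with a fixed time step. It follows that $u^n$ converges in $C([0,T];H^s)$, for every $T$, to a global solution $u$ with data $\phi$. Uniqueness and local Lipschitz dependence follow from the same iteration. This proves Theorem~\ref{GWP}.

If $t_0$ is the local existence time, then $R$ is bounded in terms of $\|u_0\|_{H^s}$. This gives the uniform bound in Theorem~\ref{decay}.

Write $u=z+v$ as before. By (\ref{unif}), $v^n(t)$ converges weakly to $v(t)$ in $L^2$ for each $t$, and $\|v(t)\|_{L^2}\le A/2$. By (\ref{L4}), a subsequence of $(v^n)^2$ converges weakly to some $g\in L^2([0,\infty)\times\R^3)$. We pass to the limit in (\ref{tail}) and use (\ref{S3}). Since $W(t)f\to0$ in $L^2$ for each $f\in L^2$, we obtain
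\[
\limsup_{t\to\infty}\|v(t)\|_{L^2}\le\|g\|_{L^2([t_j,\infty)\times\R^3)}+C(R)T_j^{-\gamma/16}.
\]
Letting $j\to\infty$, we see that $v(t)\to0$ in $L^2$. By dominated convergence, $z(t)\to0$ in $H^s$. Hence $u(t)\to0$ in $H^s$. The last assertion of Theorem~\ref{decay} follows from $u(t)-W(t)\phi=v(t)-W(t)v(0)$.
\end{proof}

\section{Proof of the ill-posedness}
We use a power series expansion and a high-to-low interaction, following the method of \cite{BT,Kis}. The carrier wave oscillates in a transversal direction, so it is almost unaffected by the dissipation.

\begin{proof}[Proof of Theorem~\ref{IP}]
Let $\varphi\ne0$ be a real Schwartz function whose Fourier transform is supported in the unit ball. For $1\ll K\ll N$ and a small constant $\kappa>0$, put
\[
u_0=N^2\varphi(Kx,Ky)\cos(Ny_1),\qquad t_*=\kappa K^{-1}N^{-2}.
\]
Then $\|\widehat{u_0}\|_{L^1}\lesssim N^2$, $\|u_0\|_{L^2}\sim N^2K^{-3/2}$ and $\|u_0\|_{H^s}\sim N^{2+s}K^{-3/2}$. Define
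\[
u^{(1)}=W(t)u_0,\qquad u^{(j)}=\sum_{i=1}^{j-1}\int_0^tW(t-t')\p_x\big(u^{(i)}u^{(j-i)}\big)dt' .
\]
The Fourier support of $u^{(j)}$ lies in $|\xi|\le jK$, $|\zeta|\le2jN$. Young's inequality and induction give, for $p=1,2$,
\[
\|\widehat{u^{(j)}}(t)\|_{L^p}\le a_j(CKN^2t)^{j-1}\|\widehat{u_0}\|_{L^p},\qquad a_1=1,\quad a_j=\frac{j}{j-1}\sum_{i=1}^{j-1}a_ia_{j-i}.
\]
Comparison with the Catalan numbers shows that $a_j\le8^{j-1}$. So for small $\kappa$, the series $\sum_ju^{(j)}$ converges on $[0,t_*]$ in every Sobolev space. Its sum is the smooth solution $u$ of (\ref{ZKB}), and
\[
\sum_{j\ge3}\|u^{(j)}(t_*)\|_{L^2}\lesssim\kappa^2N^2K^{-3/2}.
\]

On the Fourier supports of $u^{(1)}$ and $u^{(2)}$, the symbol of $W(t)$ is $1+O(\kappa)$ for $0\le t\le t_*$. Hence
\[
\|u^{(2)}(t_*)-t_*\p_x(u_0^2)\|_{L^2}\lesssim\kappa^2N^2K^{-3/2}.
\]
Let $P$ be the projection onto $|\zeta|\le2K$. Then $Pu^{(1)}=0$, while
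\[
t_*P\p_x(u_0^2)=\tfrac12\kappa N^2\big(\p_x(\varphi^2)\big)(Kx,Ky).
\]
Fixing $\kappa$ small enough, we obtain
\[
\|u(t_*)\|_{H^s}\gtrsim K^s\|Pu(t_*)\|_{L^2}\gtrsim\kappa N^2K^{s-3/2}.
\]

For $s<-1/2$, we have $4/(3-2s)<1$ and $2(2+s)/3<4/(3-2s)$. The second inequality is equivalent to $s(1+2s)>0$. We can therefore choose $\theta\in(0,1)$ with
\[
\frac{2(2+s)}3<\theta<\frac4{3-2s}.
\]
Let $K=N^\theta$ and $N\to\infty$. Then $t_*\to0$, $\|u_0\|_{H^s}\to0$ and $\|u(t_*)\|_{H^s}\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, A convolution estimate for two-dimensional hypersurfaces, Rev. Mat. Iberoam. 26 (2010).
\bibitem{BT} I. Bejenaru and T. Tao, Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation, J. Funct. Anal. 233 (2006).
\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, A non-linear generalisation of the Loomis-Whitney inequality and applications, Math. Res. Lett. 12 (2005).
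\bibitem{Bo} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, Int. Math. Res. Not. (1998).
\bibitem{CEP} X. Carvajal, A. Esfahani and M. Panthee, Well-posedness results and dissipative limit of high dimensional KdV-type equations, Bull. Braz. Math. Soc. 48 (2017).
\bibitem{Do} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$, J. Amer. Math. Soc. 25 (2012).
\bibitem{Du} J. Duncan, An algebraic Brascamp-Lieb inequality, J. Geom. Anal. 31 (2021).
\bibitem{FH} I. Fukuda and H. Hirayama, Optimal decay estimate and asymptotic profile for solutions to the generalized Zakharov-Kuznetsov-Burgers equation in 2D, arXiv:2311.12374.
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
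\bibitem{HK} S. Herr and S. Kinoshita, Subcritical well-posedness results for the Zakharov-Kuznetsov equation in dimension three and higher, Ann. Inst. Fourier 73 (2023).
\bibitem{Hi} H. Hirayama, Local and global well-posedness for the 2D Zakharov-Kuznetsov-Burgers equation in low regularity Sobolev space, arXiv:1806.01039.
\bibitem{Ki} S. Kinoshita, Global well-posedness for the Cauchy problem of the Zakharov-Kuznetsov equation in 2D, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021).
\bibitem{Kis} N. Kishimoto, A remark on norm inflation for nonlinear Schr\"odinger equations, Commun. Pure Appl. Anal. 18 (2019).
\bibitem{KS} H. Koch and S. Steinerberger, Convolution estimates for singular measures and some global nonlinear Brascamp-Lieb inequalities, arXiv:1404.4536.
\bibitem{MP} L. Molinet and D. Pilod, Bilinear Strichartz estimates for the Zakharov-Kuznetsov equation and applications, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).
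\bibitem{MR} L. Molinet and F. Ribaud, On the low regularity of the Korteweg-de Vries-Burgers equation, Int. Math. Res. Not. (2002).
\bibitem{MV} L. Molinet and S. Vento, Sharp ill-posedness and well-posedness results for the KdV-Burgers equation: the real line case, arXiv:0911.5256.
\bibitem{RV} F. Ribaud and S. Vento, Well-posedness results for the three-dimensional Zakharov-Kuznetsov equation, SIAM J. Math. Anal. 44 (2012).
\bibitem{SWZ} M. Shan, B. Wang and L. Zhang, Resonant decompositions and global well-posedness for 2D Zakharov-Kuznetsov equation in Sobolev spaces of negative indices, J. Differential Equations 355 (2023).
\bibitem{Tao} T. Tao, Nonlinear Dispersive Equations: Local and Global Analysis, CBMS Regional Conference Series 106, Amer. Math. Soc., 2006.
\end{thebibliography}
\end{document}
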